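\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\gcal}{\mathcal{G}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title{\MakeUppercase{The Height of a Tree Grown in a High-Dimensional Graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree can be grown from a root by adding uniformly random boundary edges, one at a time. We determine the asymptotic height of this tree, and the exponential order of the number of vertices beyond a given depth, in high Cartesian powers of any abelian Cayley graph or distance-transitive graph. On the $d$-cube the height is $(c+o(1))d$, for an explicit constant $c\approx 2.075$.
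\end{abstract}

\section{Introduction}

Fix a finite connected graph $G$ and a root $s\in V(G)$. Begin with the tree whose only vertex is $s$. As long as the tree is not spanning, pick one of the edges leaving it, uniformly at random, and attach that edge. Following Devroye, Dujmovi\'c, Frieze, Mehrabian, Morin and Reed~\cite{notes}, we write $\tcal(G,s)$ for the resulting spanning tree and $h(\tcal(G,s))$ for its height.

On the complete graph $K_n$ one obtains the random recursive tree, whose height is asymptotic to $e\ln n$ by theorems of Devroye~\cite{devroye} and Pittel~\cite{pittel}. Sharp constants for longest geodesics are also known for all pairs of vertices in $K_n$~\cite{abl} and for random regular graphs~\cite{amini}. These graphs have essentially no large-scale geometry. For the $d$-cube, Devroye et al.~\cite{notes} proved that the height is $\Theta(d)$. Martinsson~\cite{martinsson-cube} showed that the vertex opposite the root has depth $(\sqrt2\ln(1+\sqrt2)+o(1))d\approx1.246d$.

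The height is attained at exponentially rare vertices, so it cannot be read off from results about a fixed vertex. Nor is it a monotone function of the edge weights in the usual first-passage description of the tree. A long light path contributes to the height only if nothing overtakes it.

\paragraph{Results.}
Write $(v,w)\cong(v',w')$ if some automorphism of a graph $H$ takes $v$ to $v'$ and $w$ to $w'$. Call $H$ \emph{commutative} if, for all $v,w\in V(H)$, there is a permutation $\psi$ of $V(H)$ such that
\[
 (v,x)\cong(\psi(x),w)\quad\text{and}\quad (x,w)\cong(v,\psi(x))\qquad\text{for all }x\in V(H).
\]
This condition comes from Martinsson~\cite{martinsson-power}. It holds for Cayley graphs with a conjugation-invariant generating set (take $\psi(x)=vx^{-1}w$). It also holds when any two vertices are swapped by an automorphism, as in distance-transitive graphs (take $\psi$ to be that automorphism). It implies vertex-transitivity, and it passes to the Cartesian powers $H^d$. These powers include hypercubes, Hamming graphs and the tori $\mathbb Z_k^d$.

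Fix a commutative graph $H$, and let $U(\ell)$ be the number of vertices of depth at least $\ell d$ in $\tcal(H^d,s)$. In Section~\ref{sec:prelim} we define a constant $c(H)\in(0,\infty)$ and a nonincreasing function $\Sigma$ through an entropy optimization over paths in the single graph $H$. We have $\Sigma(\ell)\ge0$ for $\ell<c(H)$ and $\Sigma(\ell)=-\infty$ for $\ell>c(H)$.

\begin{thm}\label{thm:main}
Let $H$ be commutative. For all $\ell,\varepsilon>0$, with probability $1-o(1)$ as $d\to\infty$,
\[
 e^{(\Sigma(\ell+\varepsilon)-\varepsilon)d}\le U(\ell)\le e^{(\Sigma(\ell)+\varepsilon)d}.
\]
In particular, $h(\tcal(H^d,s))/d\to c(H)$ in probability.
\end{thm}

For the $d$-cube we solve the optimization. For $0<x\le1$, let $\vartheta(x)$ be the positive root of $(\sinh\vartheta)^x(\cosh\vartheta)^{1-x}=1$, let $\Ent(x)=-x\ln x-(1-x)\ln(1-x)$, and put
\[
 \Psi(x,\ell)=\Ent(x)+\ell\ln\vartheta(x)+\inf_{u>0}\bigl\{x\ln\sinh u+(1-x)\ln\cosh u-\ell\ln u\bigr\}.
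\]

\begin{thm}\label{thm:cube}
The height constant of the hypercube is
\[
 c(K_2)=\max\{\ell\ge1:\Psi(x,\ell)\ge0\text{ for some }x\in(0,1]\}.
\]
\end{thm}

Numerically, $c(K_2)\approx2.075$, and the maximum occurs near $x=0.695$. A random recursive tree with the same number of vertices has height about $(e\ln2)d\approx1.884d$.

These are first-order results for $d\to\infty$. They do not address lattices of fixed dimension. They also do not cover the grids $\{0,\dots,k\}^d$, $k\ge2$, considered in~\cite{notes}, whose base graph is not commutative.

\paragraph{Methods and earlier work on first-passage percolation.}
Fill and Pemantle~\cite{fill} gave a first-moment lower bound for the passage time across the cube. Martinsson proved that it is sharp~\cite{martinsson-cube} and extended this to powers of commutative graphs~\cite{martinsson-power}. We use his theorems as input. For the upper bound we strengthen them so that they apply to all segments of all geodesics simultaneously (Lemma~\ref{lem:robust}).

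Our tool for the lower bound, Lemma~\ref{lem:generic}, holds in every graph. It counts only those paths that belong to the tree. Two such paths never meet after separating, so their second moment can be estimated as in a branching random walk. The first moment requires ruling out competing paths, in the spirit of the uncontested particles of~\cite{martinsson-cube}. The use of disjoint copies to amplify a probability goes back at least to~\cite{fill}.

Section~\ref{sec:prelim} sets up the optimization problem, and Section~\ref{sec:fpp} proves the generic lower bound. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main}, and Section~\ref{sec:cube} proves Theorem~\ref{thm:cube}.

All graphs are finite, simple and connected. The graph $H$ is commutative, with $q\ge2$ vertices and degree $r$. We fix $o\in V(H)$ and take $s=(o,\dots,o)$. The abbreviation \emph{whp} means with probability $1-o(1)$ as $d\to\infty$, and $\Ent$ denotes Shannon entropy with natural logarithms.

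\section{Preliminaries}\label{sec:prelim}

For a graph $G$ with adjacency matrix $A$, let $m_t(v,w)$ be the $(v,w)$ entry of $e^{tA}$. In $H$ we have $\sum_w m_t(v,w)=e^{rt}$, and in $H^d$ we have $m_t(x,y)=\prod_i m_t(x_i,y_i)$.

A \emph{trajectory} of duration $t$ from $s$ consists of a walk $s=v_0,\dots,v_k$ and times $0=t_0<t_1<\dots<t_k\le t$. We view it as the right-continuous function $\omega:[0,t]\to V(G)$ that jumps to $v_i$ at time $t_i$, and we write $N(\omega)=k$. The set $\Omega_t(G,s)$ of trajectories carries the measure $W_t$, which is counting measure on walks times Lebesgue measure on jump times. Thus
\[
 W_t\{\omega(t)=y\}=m_t(s,y).
\]
We abbreviate $\Omega_t(H,o)$ to $\Omega_t$. Up to a null set, $\Omega_t(H^d,s)$ is the product measure space $\Omega_t^d$.

A \emph{density} always means a probability density with respect to $W_t$. Given a density $f$ and $a\le t$, let $f_a$ be the density of the restriction to $[0,a]$. We define it at every point by integrating $f$ over all continuations. For a density $f$ on $\Omega_t$, put
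\[
 N(f)=\E_f N,\qquad S_a(f)=-\E_f\ln f_a,\qquad F_{a,b}(f)=\E_f\ln m_{b-a}(\omega(a),\omega(b)).
\]
Call $f$ \emph{admissible} if
\[
 S_a(f)\ge0\quad(0\le a\le t)\qquad\text{and}\qquad F_{a,b}(f)\le0\quad(0\le a<b\le t).
\]
Think of a path in $H^d$ whose coordinates look like independent samples from $f$. The first condition says that each initial segment of such a path is expected to exist. The second, which appears for random walk bridges in~\cite{martinsson-power}, says that no segment is slower than the typical passage time between its ends. Define
\[
 c(H)=\sup N(f),\qquad \Sigma(\ell)=\sup\{S_t(f):N(f)\ge\ell\},
\]
where both suprema range over $t>0$ and admissible $f$ on $\Omega_t$, and $\sup\emptyset=-\infty$.

The probability measure $P_t=e^{-rt}W_t$ is the law of the random walk on $H$ that crosses each incident edge at rate one. Hence $ra-S_a(f)$ is a relative entropy with respect to $P_a$. It is convex in $f$. It is nondecreasing in $a$ by Jensen's inequality, and left-continuous in $a$ by martingale convergence and Fatou's lemma. For $Y\ge0$ and $\lambda>0$ we have the entropy inequality
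\begin{equation}\label{eq:entropy}
 \lambda\,\E_fY\le rt-S_t(f)+\ln\E_{P_t}e^{\lambda Y}.
\end{equation}

For a probability distribution $\pi$ on $V(H)^2$, the function $\Phi(\pi,u)=\sum_{v,w}\pi(v,w)\ln m_u(v,w)$ is continuous, and it increases strictly to infinity with $u>0$. Let $\theta(\pi)=\inf\{u>0:\Phi(\pi,u)\ge0\}$. For $u>0$, the sign of $\Phi(\pi,u)$ is the sign of $u-\theta(\pi)$. It follows that $\theta$ is continuous, and hence uniformly continuous. It vanishes on distributions supported on the diagonal. Since $\Phi$ is linear in $\pi$, the maximum $\Theta>0$ of $\theta$ is attained at a point mass.

If $\pi_{a,b}(f)$ denotes the law of $(\omega(a),\omega(b))$ under $f$, then
\[
 F_{a,b}(f)\le0\iff b-a\le\theta(\pi_{a,b}(f)).
\]
So admissible densities have duration at most $\Theta$, and \eqref{eq:entropy} gives $c(H)<\infty$. The next lemma shows that $c(H)>0$. It is a strict form of \cite[Proposition~1.5]{martinsson-power}, and the convexity argument is Martinsson's.

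\begin{lem}\label{lem:bridge}
There is a continuous function $\varphi:(0,\Theta)\to(-\infty,0)$ with the following property. For each $t\in(0,\Theta)$ there is an admissible density $f^*$ on $\Omega_t$, bounded below by a positive constant, with $F_{a,b}(f^*)=\varphi(b-a)$ for all $a<b\le t$.
\end{lem}

\begin{proof}
By transitivity there is a vertex $w$ with $m_\Theta(o,w)=1$. The restriction of $W_\Theta$ to $\{\omega(\Theta)=w\}$ is then the law of a Markov process $X$. Let $\varphi(u)=\E\ln m_u(o,X_u)$, which is continuous on $(0,\Theta]$.

Let $0<a<b\le\Theta$. Given $X_b=y$, the probability that $X_a=x$ is
\[
 m_a(o,x)\,m_{b-a}(x,y)/m_b(o,y).
\]
The permutation $\psi$ for the pair $o,y$ satisfies $m_a(o,x)=m_a(\psi(x),y)$ and $m_{b-a}(x,y)=m_{b-a}(o,\psi(x))$. So, conditionally on $X_b=y$, the vertex $\psi(X_a)$ is distributed as $X_{b-a}$. Therefore
\[
 \E\ln m_{b-a}(X_a,X_b)=\varphi(b-a),\qquad \Ent(X_a\mid X_b)=\varphi(b)-\varphi(a)-\varphi(b-a).
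\]
By the Markov property, $\Ent(X_a\mid X_b)$ is nondecreasing in $b$. Thus $\varphi$ has nondecreasing increments and is convex. We also have $\varphi(u)\le ru$, $\varphi(\Theta)=0$ and $2\varphi(\Theta/2)=-\Ent(X_{\Theta/2})<0$. Convexity now gives $\varphi<0$ on $(0,\Theta)$.

The restriction of $X$ to $[0,t]$ has density $f^*=m_{\Theta-t}(\omega(t),w)$. This is bounded below, and $S_a(f^*)=-\varphi(\Theta-a)\ge0$.
\end{proof}

\section{First-passage percolation and a generic lower bound}\label{sec:fpp}

Give the edges of $G$ independent exponential weights of mean one. Write $\tau(\gamma)$ for the weight of a path $\gamma$, and $\tau(x,y)$ for the least weight of a path from $x$ to $y$. Lightest paths are almost surely unique, and those starting at $s$ form a tree distributed as $\tcal(G,s)$; see \cite[Section~3]{notes}. We use this coupling throughout.

A path $\gamma$ from $s$ with $\tau(\gamma)\le t$ defines a trajectory $\omega_\gamma\in\Omega_t(G,s)$, in which $t_i$ is the weight of the first $i$ edges. For a path with $k$ edges these times have density $e^{-t_k}\in[e^{-t},1]$. Consequently, for $Y\ge0$,
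\begin{equation}\label{eq:first}
 \E\sum_{\gamma:\,\tau(\gamma)\le t}Y(\omega_\gamma)\le\int Y\,dW_t,
 \qquad\text{and in particular}\qquad \Pr\{\tau(x,y)\le t\}\le m_t(x,y).
\end{equation}

\begin{lem}\label{lem:generic}
Let $G$ be any graph, $g$ a density on $\Omega_t(G,s)$, and $\gcal$ a set with $\int_\gcal g\,dW_t\ge1/2$. Suppose that every $\omega\in\gcal$, with vertices $v_0,\dots,v_k$ and times $t_0,\dots,t_k$, satisfies the following:
\begin{enumerate}
\item[(a)] $k<L$;
\item[(b)] the numbers $m_{t_j-t_i}(v_i,v_j)$, $i<j$, are at most $1/2$ and sum to at most $B$;
\item[(c)] for each $i$, the integral of $g\mathbf 1_\gcal$ over all continuations of $\omega|_{[0,t_i]}$ is at most $R$.
\end{enumerate}
Let $Z$ be the sum of $(g\mathbf 1_\gcal)(\omega_\gamma)$ over the paths $\gamma$ of $\tcal(G,s)$ that start at $s$ and have weight at most $t$. Then
\[
 \Pr\bigl\{Z\ge e^{-t-2B}/4\bigr\}\ge\frac{e^{-2t-4B}}{16LR}.
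\]
\end{lem}

\begin{proof}
Since $m_u(v,v)\ge1$, condition (b) makes every trajectory in $\gcal$ self-avoiding. Fix a path $\gamma$ and condition on its weights, with $\omega_\gamma\in\gcal$. If $\gamma$ is not in the tree, then for some $i<j$ there is a path from $v_i$ to $v_j$ that uses no edge of $\gamma$ and has weight at most $t_j-t_i$. For given $i,j$ this event is decreasing in the remaining weights, and it has probability at most $m_{t_j-t_i}(v_i,v_j)$. By Harris's inequality, $\gamma$ is in the tree with conditional probability at least
\[
 \prod_{i<j}\bigl(1-m_{t_j-t_i}(v_i,v_j)\bigr)\ge e^{-2B}.
\]
Hence $\E Z\ge e^{-t-2B}/2$.

Two tree paths $\gamma,\gamma'$ from $s$ share their first $i$ edges, for some $i\ge0$, and no others. The weights of the edges of $\gamma\cup\gamma'$ have joint density at most one. The trajectory of $\gamma'$ is a continuation of $\omega_\gamma|_{[0,t_i]}$, possibly the constant one. Integrating over this continuation using (c), and then summing over $i$, gives $\E Z^2\le LR\int g\,dW_t=LR$. The Paley--Zygmund inequality finishes the proof.
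\end{proof}

For $x,y\in V(H^d)$, the \emph{type} of $(x,y)$ is the empirical distribution of the pairs $(x_i,y_i)$. Let $\theta(x,y)$ be the value of $\theta$ at this type. We need the following uniform version of Martinsson's results, which is derived in Appendix~\ref{app:uniform}.

\begin{lem}\label{lem:uniform}
For every $\varepsilon>0$, we have $\max_{x,y\in V(H^d)}\Pr\{\tau(x,y)>\theta(x,y)+\varepsilon\}=o(1)$.
\end{lem}

\section{An upper bound for Cartesian powers}\label{sec:upper}

This section proves the following half of Theorem~\ref{thm:main}. When $\Sigma(\ell)=-\infty$, taking $\sigma=-1$ shows that $U(\ell)=0$ whp.

\begin{prop}\label{prop:upper}
If $\ell>0$ and $\sigma>\Sigma(\ell)$, then $U(\ell)\le e^{\sigma d}$ whp.
\end{prop}

The bound of Lemma~\ref{lem:uniform} cannot hold for all pairs at once, since some vertices have only heavy edges. It does hold for all pairs once each endpoint is replaced by a short path. Let $K=\lceil\sqrt d\rceil$.

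\begin{lem}\label{lem:robust}
For every $\varepsilon>0$, the following holds whp. For all $x,y\in V(H^d)$ and all $K$-vertex paths $A$ from $x$ and $B$ from $y$,
\[
 \min_{a\in A,\,b\in B}\tau(a,b)\le\theta(x,y)+\varepsilon.
\]
\end{lem}

\begin{proof}
There are at most $(q^d(rd)^K)^2=e^{O(d)}$ choices of $A$ and $B$. Fix one. Let $k=\lfloor\alpha d\rfloor$, where $\alpha>0$ is small in terms of $\varepsilon$. Choose disjoint sets of coordinates $I=\{i_1,\dots,i_k\}$ and $J=\{j_1,\dots,j_k\}$ in which neither $A$ nor $B$ moves.

For $l\le k$, obtain $A_l$ from $A$ by changing coordinate $i_l$ to a fixed neighbouring value. A matching of $K$ edges joins $A$ to $A_l$; let $a_l\in A_l$ be the end of its lightest edge. Define $B_l$ and $b_l$ in the same way using $j_l$, and let $y_l\in B_l$ correspond to $y$.

Let $G_l$ be the subgraph induced by the vertices that agree with $A_l$ on $I$. Let $G'_l$ be the subgraph induced by those that agree with $B_l$ on $J$. Both are copies of $H^{d-k}$. Both contain the vertex $w_l$ that agrees with $A_l$ on $I$ and with $y_l$ elsewhere. Consider four events:
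\begin{enumerate}
\item the lightest matching edge from $A$ to $A_l$ has weight at most $\varepsilon/4$;
\item some path in $G_l$ from $a_l$ to $w_l$ has weight at most $\theta(x,y)+\varepsilon/4$;
\item some path in $G'_l$ from $w_l$ to $b_l$ has weight at most $\varepsilon/4$;
\item the lightest matching edge from $B_l$ to $B$ has weight at most $\varepsilon/4$.
\end{enumerate}
If all four hold for one $l$, we have the required path.

The type of $(a_l,w_l)$ in $G_l$ is within $O(\alpha)$ of the type of $(x,y)$, and $w_l$ and $b_l$ differ in at most $k+K$ coordinates. The vertex $a_l$ is independent of the weights in $G_l$, and $b_l$ is independent of those in $G'_l$. By Lemma~\ref{lem:uniform} and the continuity of $\theta$, each of the four events fails with probability at most some $p_d=o(1)$.

The $k$ events of any one kind depend on disjoint sets of edges. So the probability that at least $k/4$ events of some kind fail is at most $4\cdot2^kp_d^{k/4}$. This decays faster than any exponential in $d$. Otherwise all four events hold for some $l$, and a union bound over $A$ and $B$ completes the proof.
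\end{proof}

We will turn deep vertices into densities that are nearly admissible. Call a density $f$ on $\Omega_t$ \emph{$(\varepsilon,\xi)$-admissible} if $t\le\Theta+1$ is a multiple of $\xi$, and
\[
 S_a(f)\ge-\varepsilon,\qquad b-a\le\theta(\pi_{a,b}(f))+2\varepsilon
\]
for all multiples $a\le b$ of $\xi$ in $[0,t]$.

\begin{lem}\label{lem:compact}
Let $\varepsilon_n\to0$, and let $\xi_n\to0$ be powers of $2$. Suppose $f^{(n)}$ is $(\varepsilon_n,\xi_n)$-admissible with duration $t_n$. If $\liminf N(f^{(n)})\ge\ell>0$ and $\liminf S_{t_n}(f^{(n)})\ge\sigma$, then $\Sigma(\ell)\ge\sigma$.
\end{lem}

\begin{proof}
Extend each law to time $\Theta+1$ by running the random walk. Let $D_n$ be the density of the extension with respect to $P=P_{\Theta+1}$. Then $\E_PD_n\ln D_n=rt_n-S_{t_n}(f^{(n)})$ is bounded by a constant $C$, so the $D_n$ are uniformly integrable. By the Dunford--Pettis theorem we may assume that $D_n\to D$ weakly in $L^1(P)$ and that $t_n\to t$. Let $f$ be the density on $\Omega_t$ of the restriction of the law $D\,dP$.

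Let $N_I$ count the jumps in an interval $I$, and put $Y_R=N\mathbf 1_{\{N>R\}}+N_{(t,t+1/R]}$. For large $n$ we have $N_{[0,t_n]}\le\min(N_{[0,t]},R)+Y_R$. Weak convergence and \eqref{eq:entropy} give
\[
 \ell\le N(f)+\bigl(C+\ln\E_Pe^{\lambda Y_R}\bigr)/\lambda.
\]
Under $P$ the variable $N$ is Poisson, so $\E_Pe^{\lambda Y_R}\to1$ as $R\to\infty$. Letting $R\to\infty$ and then $\lambda\to\infty$ gives $N(f)\ge\ell$. In particular $t>0$.

The relative entropy of the restriction to $[0,a]$ is convex and lower semicontinuous on $L^1(P)$, and hence weakly lower semicontinuous. For dyadic $a<t$ it follows that $S_a(f)\ge0$. By monotonicity in $a$ it also follows that $ra-S_a(f)\le rt-\sigma$. Left-continuity gives $S_a(f)\ge0$ for all $a\le t$, and $S_t(f)\ge\sigma$.

Finally, $b-a\le\theta(\pi_{a,b}(f))$ for dyadic $a<b<t$, by weak convergence. Both sides are continuous in $(a,b)$, since a jump at any fixed time has probability zero. Thus $f$ is admissible.
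\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix a small $\varepsilon>0$ and a sufficiently small power of two $\xi$. Call the intervals $((j-1)\xi,j\xi]$ \emph{cells}. Call the $e^{o(d)}$ vertices within graph distance $K$ of $s$ \emph{starts}. For each start, fix a coordinatewise automorphism that takes it to $s$. We use it to view trajectories from that start as elements of $\Omega_t^d$. This does not change $m$ or $\theta$.

The \emph{skeleton} of $(\omega^1,\dots,\omega^d)\in\Omega_{j\xi}^d$ is the empirical distribution $\nu$ of the vectors
\[
 (\omega^i(0),\omega^i(\xi),\dots,\omega^i(j\xi)),\qquad 1\le i\le d.
\]
With $(X_0,\dots,X_j)$ distributed as $\nu$, let
\[
 I(\nu)=\Ent(\nu)+\sum_{i=1}^j\E\ln m_\xi(X_{i-1},X_i).
\]
For $\omega\in\Omega_t$, let $M(\omega)$ count the jumps that share their cell with another jump of $\omega$. We claim that the following hold whp, for all starts and all multiples $t\le\Theta+1$ of $\xi$.
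\begin{enumerate}
\item[(i)] No path in $H^d$ has at least $\varepsilon d$ edges and weight at most $\xi$.
\item[(ii)] Each path of weight at most $t$ from a start has $\sum_iM(\omega^i)\le\varepsilon d$.
\item[(iii)] For each $\nu$, at most $e^{(I(\nu)+\varepsilon)d}$ paths of weight at most $t$ from a given start have skeleton $\nu$.
\end{enumerate}
For (i), the expected number of such paths with exactly $\lceil\varepsilon d\rceil$ edges is at most $q^d(er\xi/\varepsilon)^{\lceil\varepsilon d\rceil}$, which is $o(1)$ for small $\xi$.

For (ii), let $\lambda=(r(\Theta+1)+2)/\varepsilon$. By dominated convergence, $\E_{P_{\Theta+1}}e^{\lambda M}\le e$ for small $\xi$. So the trajectories violating (ii) have measure at most $(e^{rt+1-\lambda\varepsilon})^d\le e^{-d}$, and \eqref{eq:first} applies.

For (iii), at most $e^{\Ent(\nu)d}$ arrays have empirical distribution $\nu$. So the trajectories with skeleton $\nu$ have measure at most $e^{I(\nu)d}$. There are only polynomially many $\nu$, so \eqref{eq:first} and Markov's inequality prove the claim.

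Suppose the proposition fails. Then, for arbitrarily large $d$, there is an outcome in which $U(\ell)>e^{\sigma d}$ and (i)--(iii) and the conclusion of Lemma~\ref{lem:robust} all hold. Take a vertex of depth at least $\ell d$. Delete the first and last $K$ edges of its tree path to get a path $\gamma$ from a start. Let its vertices be $v_i$ and its arrival times be $t_i$, measured from that start.

For $i<j$, apply Lemma~\ref{lem:robust} to the $K$ vertices of the tree path that end at $v_i$ and the $K$ vertices that begin at $v_j$. Since subpaths of lightest paths are lightest, we obtain
\begin{equation}\label{eq:segments}
 t_j-t_i\le\theta(v_i,v_j)+\varepsilon.
\end{equation}
In particular $\tau(\gamma)\le\Theta+1$. Let $t$ be the largest multiple of $\xi$ not exceeding $\tau(\gamma)$. Let $\gamma'$ be the part of $\gamma$ traversed by time $t$, and let $\nu$ be its skeleton. By (i), $\gamma'$ has at least $(\ell-\varepsilon)d-2K-1$ edges. Define a density on $\Omega_t$ by
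\[
 f(\omega)=\frac{\nu(\omega(0),\omega(\xi),\dots,\omega(t))}{\prod_{i=1}^{t/\xi}m_\xi(\omega((i-1)\xi),\omega(i\xi))}.
\]
Under $f$, the positions at multiples of $\xi$ have law $\nu$. A cell containing exactly one jump of a coordinate changes that coordinate, so (ii) gives $N(f)\ge\ell-3\varepsilon$.

For a multiple $a$ of $\xi$, the value $S_a(f)$ is $I$ evaluated at the corresponding marginal of $\nu$. That marginal is the skeleton of an initial segment of $\gamma'$, so (iii) gives $S_a(f)\ge-\varepsilon$. For multiples $a<b\le t$ of $\xi$, apply \eqref{eq:segments} to the last vertex reached by time $a$ and the first vertex reached at or after time $b$. The latter is equal or adjacent to the position at time $b$. Hence $b-a\le\theta(\pi_{a,b}(f))+2\varepsilon$ for large $d$, and $f$ is $(\varepsilon,\xi)$-admissible.

It remains to choose the deep vertex well. It lies within graph distance $2\varepsilon d$ of the end of $\gamma'$. So each $\gamma'$ arises from at most $e^{b(\varepsilon)d}$ vertices, where $b(\varepsilon)=\Ent(2\varepsilon)+2\varepsilon\ln q$. There are $e^{o(d)}$ choices of the start, $t$ and $\nu$. Therefore one choice occurs for at least $e^{(\sigma-b(\varepsilon)-\varepsilon)d}$ paths $\gamma'$. For that choice, (iii) gives $S_t(f)\ge\sigma-b(\varepsilon)-2\varepsilon$.

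Letting $\varepsilon,\xi\to0$ and applying Lemma~\ref{lem:compact}, we get $\Sigma(\ell)\ge\sigma$, a contradiction.
\end{proof}

\section{A lower bound for Cartesian powers}\label{sec:lower}

The other half of Theorem~\ref{thm:main} follows from the next result by taking a supremum over $f^0$.

\begin{prop}\label{prop:lower}
Let $f^0$ be admissible with duration $t^0$, and let $\varepsilon>0$. Whp, at least $e^{(S_{t^0}(f^0)-\varepsilon)d}$ vertices have depth at least $(N(f^0)-\varepsilon)d$.
\end{prop}

We apply Lemma~\ref{lem:generic} in many disjoint copies of a slightly smaller power of $H$. A lightest path within one copy need not be lightest in $H^d$. So we first show that shortcuts between nearby points of a path cannot save many edges.

\subsection{Short and long shortcuts}

Fix $\delta,\lambda>0$. Let $\gamma$ be a path in $H^d$ with vertices $v_0,\dots,v_k$ and arrival times $0=t_0<\dots<t_k$. Its $i$th step is \emph{isolated} if $t_i\ge\delta$ and no other step in the same coordinate occurs within time $\delta$ of it. A \emph{long shortcut} is a path from some $v_i$ to some $v_j$, with $t_j-t_i\ge\delta$, that uses no edge of $\gamma$ and has weight at most $t_j-t_i+\lambda$.

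\begin{lem}\label{lem:depth}
Suppose that $\gamma$ has no long shortcut. Suppose also that $s$ is joined to $v_0$ by a path of weight at most $\lambda/2$ that uses no edge of $\gamma$. Then the depth of $v_k$ is at least the number of isolated steps of $\gamma$.
\end{lem}

\begin{proof}
Cut the tree path from $s$ to $v_k$ at each of its vertices on $\gamma$, and let $v_{i_0}$ be the first of these. The piece ending at $v_{i_0}$ uses no edge of $\gamma$ and has weight at most $\lambda/2+t_{i_0}$. Together with the given path, it joins $v_0$ to $v_{i_0}$ with weight at most $\lambda+t_{i_0}$. Hence $t_{i_0}<\delta$.

Each later piece joins two vertices $v_i,v_j$ with $i<j$, in one direction or the other. Either it is an edge of $\gamma$, or it uses no edge of $\gamma$ and has weight at most $t_j-t_i$, which forces $t_j-t_i<\delta$. In both cases, an isolated step among steps $i+1,\dots,j$ is the only one of them in its coordinate. So $v_i$ and $v_j$ differ in that coordinate. The piece therefore has at least as many edges as there are isolated steps in this range. These ranges cover $\{i_0+1,\dots,k\}$, which contains every isolated step.
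\end{proof}

\subsection{Choosing the density and the parameters}

Fix $f^0$ and a small $\varepsilon>0$. We will lose $O(\varepsilon)$ in each conclusion of Proposition~\ref{prop:lower}, which is enough. All parameters below are independent of $d$, and they are chosen in the order given.

Take $t<t^0$, so that $t<\Theta$. With $f^*$ from Lemma~\ref{lem:bridge}, let $f^1=(1-\eta)f^0_t+\eta f^*$. If $t^0-t$ and $\eta>0$ are small enough, then
\[
 N(f^1)\ge N(f^0)-\varepsilon,\qquad S_t(f^1)\ge S_{t^0}(f^0)-\varepsilon.
\]
Since $S_a$ is concave and $F_{a,b}$ is linear, we have $S_a(f^1)\ge0$ and $F_{a,b}(f^1)\le\eta\varphi(b-a)$. Also $f^1\ge\rho$ for some $\rho\in(0,1)$.

Let $N_\delta$ count the isolated jumps of a trajectory in $H$. By monotone convergence we can choose $\delta\in(0,t)$ with $\E_{f^1}N_\delta\ge N(f^1)-\varepsilon$. Then choose positive constants as follows.
\begin{itemize}
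\item Choose $\kappa$ so that $\eta\varphi(u)\le-12\kappa$ on $[\delta,t]$.
\item Choose $\lambda\le1$ so that $m_{u+\lambda}(v,w)\le e^\kappa m_u(v,w)$ for all $u\in[\delta,t]$ and $v,w\in V(H)$.
\item Choose $\alpha\le\varepsilon$ so that $\alpha(r(t+1)+\ln q)\le\kappa(1-\alpha)$.
\item Choose $\alpha'<1$ so that $\theta(\pi)\le\lambda/4$ whenever $\pi$ has mass at most $\alpha'$ off the diagonal. Put $\zeta=\alpha\alpha'/10$.
\item With $C=e^r$, choose $u_0\le\min(\delta,1/C)$ so that $\rho\ln(1/(Cu_0))\ge12$.
\end{itemize}

Finally, let $f$ be $f^1$ conditioned on any two jumps being at least $\xi$ apart. The probability $z$ of this event tends to one as $\xi\to0$. We have $f\le f^1/z$, $f_a\le f^1_a/z$ and $\ln(f^1_a/\rho)\ge0$. Hence
\[
 S_a(f)\ge\ln\frac z\rho-\frac1z\,\E_{f^1}\ln\frac{f^1_a}\rho
 \ge S_a(f^1)+\ln z-\Bigl(\frac1z-1\Bigr)\ln\frac1\rho .
\]
Also, $\ln m_u(v,w)$ is bounded for $u\in[u_0,t]$. So we can fix $\xi>0$ such that $\E_fN_\delta\ge N(f^1)-2\varepsilon$ and
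\begin{equation}\label{eq:nice}
 S_a(f)\ge S_a(f^1)-\zeta\ \text{ for all }a,\qquad
 F_{a,b}(f)\le\eta\varphi(b-a)/2\ \text{ for }b-a\ge u_0.
\end{equation}
We still have $f\ge\rho$ on trajectories with exactly one jump.

\subsection{Typical trajectories}

Let $k=\lfloor\alpha d\rfloor$ and $p=d-k$, and let $g=f^{\otimes p}$, a density on the trajectories in $H^p$. Fix an integer $J\ge rt/\zeta$. Let $\gcal$ be the set of trajectories $\omega$ with $g(\omega)>0$ such that:
\begin{enumerate}
\item[(G1)] $\ln m_{b-a}(\omega(a),\omega(b))\le p\,\eta\varphi(b-a)/3$ whenever $b-a\ge u_0$;
\item[(G2)] $\omega(a)$ and $\omega(b)$ differ in at least $\rho p(b-a)/6$ coordinates whenever $b-a\ge p^{-2/3}$;
\item[(G3)] $g_a(\omega)\le e^{(2\zeta-S_a(f^1))p}$ for all multiples $a$ of $t/J$ in $[0,t]$;
\item[(G4)] $\omega$ has at least $(N(f^1)-3\varepsilon)p$ isolated steps.
\end{enumerate}

\begin{lem}\label{lem:typical}
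For large $d$, the pair $g,\gcal$ satisfies the hypotheses of Lemma~\ref{lem:generic} in $H^p$, with $L=O(p)$, $B=O(p^{1/3})$ and $R=e^{3\zeta p}$.
\end{lem}

\begin{proof}
We first show that (G1)--(G4) hold whp under $g$. For (G3) and (G4) this is the law of large numbers.

The type of $(\omega(a),\omega(b))$ converges in probability to $\pi_{a,b}(f)$, uniformly in $a$ and $b$. Indeed, this holds on any fixed finite grid of times, and on a fine grid only a small fraction of the coordinates jump between two consecutive grid points. Together with \eqref{eq:nice}, this gives (G1).

For (G2), divide $(0,t]$ into intervals of a common length $u\in[p^{-2/3}/4,p^{-2/3}/3]$. A given coordinate makes its only jump in a given interval with probability at least $\rho u$. By Chernoff's bound, whp every interval has at least $\rho up/2$ such coordinates. If $b-a\ge p^{-2/3}$, then the intervals contained in $(a,b]$ have total length at least $(b-a)/3$. This gives (G2).

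Now let $\omega\in\gcal$. Each coordinate jumps at most $1+t/\xi$ times, which gives (a).

For (b), the power series for $e^{uA}$ shows that, in $H$ and for $u\le1$, we have $m_u(v,v)\le e^{Cu^2}$, and $m_u(v,w)\le Cu$ if $v\ne w$. So if $u=t_j-t_i\le1$ and $v_i,v_j$ differ in $D$ coordinates, then
\[
 m_u(v_i,v_j)\le(Cu)^De^{Cu^2p}.
\]
There are three ranges of $u$.
\begin{itemize}
\item If $u\le p^{-2/3}$, then $u<\xi$, so $D=j-i$ and the term is at most $2(Cp^{-2/3})^{j-i}$. These terms sum to $O(p^{1/3})$.
\item If $p^{-2/3}<u\le u_0$, then (G2) and the choice of $u_0$ bound the term by $e^{-2pu+Cu^2p}\le e^{-p^{1/3}}$.
\item If $u>u_0$, then (G1) bounds the term by $e^{-\Omega(p)}$.
\end{itemize}
There are $O(p^2)$ terms, so (b) follows.

For (c), let $a$ be the first multiple of $t/J$ with $a\ge t_i$. By (G3), every trajectory in $\gcal$ has $g_a\le e^{2\zeta p}$. Integrate first over the part of the continuation after time $a$. The continuations from time $t_i$ to time $a$ have total measure $e^{rp(a-t_i)}\le e^{\zeta p}$, which gives (c).
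\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $H^d=H^p\,\square\,H^k$. The $q^k$ \emph{copies} $H^p\times\{y\}$ and the \emph{fibre} $\{(o,\dots,o)\}\times H^k$ are pairwise edge-disjoint. Each copy meets the fibre in one vertex, its \emph{base}. Call a copy \emph{early} if its base is joined to $s$ within the fibre by a path of weight at most $\lambda/2$.

Consider the $q^{\lfloor\alpha'k\rfloor}$ bases that differ from $s$ only in the first $\lfloor\alpha'k\rfloor$ fibre coordinates. By Lemma~\ref{lem:uniform} and Markov's inequality, whp at least half of their copies are early. Since $\ln q>1/2$, there are whp at least $e^{5\zeta d}$ early copies.

Apply Lemmas~\ref{lem:generic} and~\ref{lem:typical} to each copy as a graph in its own right, rooted at its base. Each copy has $Z\ge e^{-t-2B}/4=e^{-o(d)}$ with probability at least $e^{-4\zeta d}$. These events are independent of one another and of the fibre. So whp some early copy has $Z\ge e^{-o(d)}$.

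Next let $Z'$ be the sum of $(g\mathbf 1_\gcal)(\omega_\gamma)$ over all copies and all paths $\gamma$ in that copy which start at its base, have weight at most $t$, and have a long shortcut in $H^d$. If $\omega_\gamma\in\gcal$ and $u=t_j-t_i\ge\delta$, then (G1) and the choices of $\kappa$ and $\lambda$ give, in $H^d$,
\[
 m_{u+\lambda}(v_i,v_j)\le e^{-3\kappa p}\,e^{r(t+1)k}.
\]
A shortcut uses no edge of $\gamma$, so we may condition on the weights of $\gamma$ and use \eqref{eq:first} twice. By the choice of $\alpha$,
\[
 \E Z'\le q^kL^2e^{-3\kappa p+r(t+1)k}\le L^2e^{-2\kappa p}.
\]
Thus $Z'\le e^{-\kappa p}$ whp.

It follows that whp, in some early copy, the paths with no long shortcut contribute at least $e^{-o(d)}$ to $Z$. By (G3), each contributes at most $e^{(2\zeta-S_t(f^1))p}$. So there are at least
\[
 e^{(S_t(f^1)-3\zeta)p}\ge e^{(S_{t^0}(f^0)-O(\varepsilon))d}
\]
of them. They have distinct endpoints, since they are paths from the root in the tree of that copy. By Lemma~\ref{lem:depth} and (G4), each endpoint has depth at least $(N(f^0)-O(\varepsilon))d$ in $\tcal(H^d,s)$.
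\end{proof}

\section{The constant for the hypercube}\label{sec:cube}

Let $H=K_2$. A trajectory is then determined by its jump times, and $m_u(v,w)$ is $\cosh u$ for $v=w$ and $\sinh u$ otherwise. If $\pi$ has mass $x>0$ off the diagonal, then $\theta(\pi)=\vartheta(x)$. The inverse function of $\vartheta$ is
\[
 \chi(u)=\frac{\ln\cosh u}{\ln\coth u},\qquad 0<u\le\arsinh1.
\]
To prove Theorem~\ref{thm:cube}, we optimize subject only to $S_t\ge0$ and $F_{0,t}\le0$. We then check that an optimizer satisfies all the other constraints.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $c_*$ denote the right-hand side of the theorem. Taking $u=\ell$ in the definition of $\Psi$ and using Jensen's inequality gives $\Psi(x,\ell)\le\ell+\ell\ln(\vartheta(x)/\ell)$. Thus
\begin{equation}\label{eq:e}
 \Psi(x,\ell)\ge0\quad\text{implies}\quad\ell\le e\vartheta(x).
\end{equation}
As $\Psi$ is upper semicontinuous, the set of pairs with $\ell\ge1$ and $\Psi(x,\ell)\ge0$ is compact. It contains $(1,\sqrt2\arsinh1)$. So the maximum $c_*$ exists and exceeds one. For $\ell>1$, the function $\Psi$ is finite and concave in $\ell$, and the infimum in its definition is attained at a point $u$ with
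\begin{equation}\label{eq:mean}
 \ell=u\bigl(x\coth u+(1-x)\tanh u\bigr).
\end{equation}

\emph{Upper bound.} Define a density on $\Omega_t$ by
\[
 f^{x,u,t}=(u/t)^N\cdot
 \begin{cases}x/\sinh u&\text{if $N$ is odd,}\\ (1-x)/\cosh u&\text{if $N$ is even.}\end{cases}
\]
Under this density $N$ is odd with probability $x$, and its mean is the right-hand side of \eqref{eq:mean}. Let $f$ be any density with $N(f)=\ell$ under which $N$ is odd with probability $x$. Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
 S_t(f)\le-\E_f\ln f^{x,u,t}=\Ent(x)+x\ln\sinh u+(1-x)\ln\cosh u-\ell\ln(u/t),
\end{equation}
with equality when $f=f^{x,u,t}$. If $f$ is admissible, then $x>0$ and $t\le\vartheta(x)$, so $\Psi(x,\ell)\ge0$. Hence $c(K_2)\le c_*$.

\emph{Locating an optimizer.} Let $\ell=c_*$, and choose $x$ with $\Psi(x,\ell)\ge0$. We claim that $x<0.72$. Note that $\chi(0.8)<0.72<\chi(0.81)$. If $x\ge0.72$, then $0.8<\vartheta(x)\le\arsinh1$, so
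\[
 \vartheta'(x)=\frac{\ln\coth\vartheta}{x\coth\vartheta+(1-x)\tanh\vartheta}
 \le\frac{0.41}{0.72\cdot1.414+0.28\cdot0.664}<0.341.
\]
By \eqref{eq:e}, the left derivative of $\Ent+\ell\ln\vartheta$ at $x$ is then at most $\ln(7/18)+0.341e<0$. The infimum in $\Psi$ is nonincreasing in $x$. So decreasing $x$ slightly makes $\Psi$ strictly positive, after which $\ell$ can be increased. This contradiction proves the claim.

Put $t=\vartheta(x)<0.81$, let $u$ attain the infimum in $\Psi(x,\ell)$, and let $f=f^{x,u,t}$. Then $N(f)=c_*$, and \eqref{eq:e} and \eqref{eq:mean} give
\begin{equation}\label{eq:u}
 u\tanh u\le\ell\le et<2.202.
\end{equation}
It remains to show that $f$ is admissible.

\emph{The conditions on $S_a$.} Divide $(0,t]$ into $J$ equal intervals. The measure $W_t$ is a product over these intervals, and under $f$ the jump patterns in them are exchangeable. Since conditioning reduces entropy, $j\mapsto S_{jt/J}(f)$ is concave. Its first value is $0$, and by \eqref{eq:gibbs} its last value is $\Psi(x,\ell)\ge0$. So $S_a(f)\ge0$ whenever $a/t$ is rational, and by left-continuity for all $a$.

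\emph{The conditions on $F_{a,b}$.} An interval of length $\alpha t$ contains an odd number of jumps with probability
\[
 x_\alpha=\tfrac12\,\E_f\bigl[1-(1-2\alpha)^N\bigr].
\]
We need $x_\alpha\ge\chi(\alpha t)$ for $0<\alpha\le1$. We show that $x_\alpha\ge\alpha^2x\ge\chi(\alpha t)$.

For the second inequality, use $\ln\cosh v\le v^2/2$, $\tanh v\ge v-v^3/3$, and
\[
 \ln\coth v=2\artanh(e^{-2v})\le1/\sinh2v.
\]
For $0<v\le t$, these give
\[
 \frac{v\chi'(v)}{\chi(v)}=\frac{v\tanh v}{\ln\cosh v}+\frac{2v}{\sinh(2v)\ln\coth v}\ge2-\frac{2v^2}3+2v\ge2.
\]
So $\chi(v)/v^2$ is nondecreasing, and $\chi(\alpha t)\le\alpha^2\chi(t)=\alpha^2x$.

For the first inequality, if $\alpha\le1/2$ then the odd values of $N$ already give $x_\alpha\ge\alpha x$. If $\alpha\ge1/2$, put $y=2\alpha-1$. Then
\[
 \frac{dx_\alpha}{d\alpha}=Q(y),\qquad\text{where}\quad
 Q(y)=u\left(\frac{x\cosh uy}{\sinh u}-\frac{(1-x)\sinh uy}{\cosh u}\right).
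\]
Since $Q''=u^2Q$, we have $Q\le\max(0,Q(0),Q(1))$ on $[0,1]$. Clearly $Q(0)\le x$. As $(1-x)/x>7/18$,
\[
 \frac{Q(1)}x\le\frac{11}{18}\,u\tanh u+\frac{2u}{\sinh2u}.
\]
The first term increases with $u$ and the second decreases. For $u$ in $(0,1]$, $[1,1.5]$ and $[1.5,2]$, their sum is therefore at most $1.47$, $1.39$ and $1.48$, respectively. For $u\ge2$, it is at most $1.346+0.147$ by \eqref{eq:u}. Hence $Q\le3x/2$, and
\[
 x_\alpha\ge x-\tfrac32x(1-\alpha)\ge x-(1+\alpha)(1-\alpha)x=\alpha^2x.
\]
Thus $f$ is admissible, and $c(K_2)\ge c_*$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{abl}
L.~Addario-Berry, N.~Broutin, and G.~Lugosi.
The longest minimum-weight path in a complete graph.
\emph{Combinatorics, Probability and Computing}, 19(1):1--19, 2010.

\bibitem{amini}
H.~Amini and Y.~Peres.
Shortest-weight paths in random regular graphs.
\emph{SIAM Journal on Discrete Mathematics}, 28(2):656--672, 2014.

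\bibitem{devroye}
L.~Devroye.
Branching processes in the analysis of the heights of trees.
\emph{Acta Informatica}, 24(3):277--298, 1987.

\bibitem{notes}
L.~Devroye, V.~Dujmovi\'c, A.~Frieze, A.~Mehrabian, P.~Morin, and B.~Reed.
Notes on growing a tree in a graph.
arXiv:1707.00083, 2017.

\bibitem{fill}
J.~A. Fill and R.~Pemantle.
Percolation, first-passage percolation and covering times for Richardson's model on the $n$-cube.
\emph{The Annals of Applied Probability}, 3(2):593--629, 1993.

\bibitem{martinsson-cube}
A.~Martinsson.
Unoriented first-passage percolation on the $n$-cube.
\emph{The Annals of Applied Probability}, 26(5):2597--2625, 2016.

\bibitem{martinsson-power}
A.~Martinsson.
First-passage percolation on Cartesian power graphs.
\emph{The Annals of Probability}, 46(2):1004--1041, 2018.
Results are numbered as in arXiv:1506.08564.

\bibitem{pittel}
B.~Pittel.
Note on the heights of random recursive trees and random $m$-ary search trees.
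\emph{Random Structures \& Algorithms}, 5(2):337--348, 1994.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:uniform}}\label{app:uniform}

We use two results of Martinsson~\cite{martinsson-power}.
\begin{enumerate}
\item[(M1)] (Theorem~1.3 and Proposition~1.5.) Let $H'$ be commutative, and let $v\ne w$ be vertices of $H'$. As $b\to\infty$, the passage time from $(v,\dots,v)$ to $(w,\dots,w)$ in $(H')^b$ converges in probability to the root $t$ of $m_t(v,w)=1$.
\item[(M2)] (Theorem~1.9.) For any sequence $0\le k_d\le d$, the passage time between two vertices at distance $k_d$ in the $d$-cube, minus $\vartheta(k_d/d)$, tends to zero in probability. Here $\vartheta$ is increasing and extends continuously to $\vartheta(0)=0$.
\end{enumerate}

Choose a small $\alpha>0$. Suppose first that $x$ and $y$ differ in at most $\alpha d$ coordinates. We can pass from $x$ to $y$ in at most $q$ stages, each of which moves at most $\alpha d$ coordinates along one edge of $H$. The two ends of a stage lie in a subgraph of $H^d$ isomorphic to the $d$-cube. By (M2), if $\alpha$ is small enough then $\tau(x,y)\le\varepsilon/3$ whp, uniformly over such pairs.

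For general $x,y$, fix an integer $j\ge q^2/\alpha$ and let $b=\lfloor d/j\rfloor$. For each $(v,w)\in V(H)^2$, keep as many of the coordinates with $(x_i,y_i)=(v,w)$ as possible, subject to their number being a multiple of $b$. At most $q^2b\le\alpha d$ coordinates are discarded. Let $y'$ agree with $y$ on the kept coordinates and with $x$ on the others. Let $\pi'$ be the type of $(x,y)$ on the kept coordinates. For small $\alpha$, uniform continuity gives $\theta(\pi')\le\theta(x,y)+\varepsilon/3$.

Freezing the discarded coordinates leaves a copy of $(H^{j'})^b$ with $1\le j'\le2j$. In this copy, $x$ and $y'$ have the form $(v,\dots,v)$ and $(w,\dots,w)$ for some $v,w\in V(H^{j'})$. There are finitely many possibilities for $j',v,w$. So (M1) gives $\tau(x,y')\le\theta(\pi')+\varepsilon/3$ whp, uniformly in $x$ and $y$; the case $v=w$ is trivial. The first case gives $\tau(y',y)\le\varepsilon/3$ whp, and the triangle inequality completes the proof.\qed

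\end{document}
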